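\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Polyhedral graph abstractions are polynomially equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the weakest and the strongest of the classical abstractions of polyhedral graphs have the same maximum diameter, up to a polynomial change in the number of symbols. From any connected layer family we construct an abstract polytope in the sense of Adler, Dantzig and Murty, that is, a closed normal pseudomanifold, with polynomially many symbols and no smaller diameter. Hence all variants of Kim's subset partition graphs that satisfy dimension reduction are equivalent in this sense. A second construction gives the same conclusion for complexes with highly connected links.
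\end{abstract}

\noindent{\small {\bf MSC:} 05C12, 05E45, 52B05, 90C05\\
{\bf Keywords:} abstract polytopes, connected layer families, Hirsch Conjecture, pseudomanifolds}

\section{Introduction}\label{sec:intro}

How large can the graph diameter of a $d$-dimensional polytope with $n$ facets be? The answer limits what any pivot rule for the simplex method can achieve. Santos~\cite{Santos12} showed that the Hirsch bound $n-d$ can be exceeded. More recently, as reported in~\cite{CW}, OpenAI announced polytopes whose diameter grows faster than every fixed power of $n$. (We know that work only through~\cite{CW} and make no use of it.) What remains is to find the true order of growth, and to learn which features of polytopes govern it.

The classical upper bounds of Larman~\cite{Larman} and of Kalai and Kleitman~\cite{KK} rest on a single feature: every face has a connected graph. Eisenbrand, H\"ahnle, Razborov and Rothvo\ss{}~\cite{EHRR} isolated it in their \emph{base abstractions} and \emph{connected layer families}. Simple polytopes have much more structure. Adjacent vertices differ in exactly one facet, every edge has exactly two ends, and the graph is $d$-regular and $d$-connected. All of this is retained by the \emph{abstract polytopes} of Adler, Dantzig and Murty~\cite{AD,ADM}. Kim~\cite{Kim} introduced \emph{subset partition graphs} to interpolate between these two extremes. In his framework each of eight properties can be imposed or dropped, and he asked which of them matter for the diameter.

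We show that, once faces are connected, none of the others matters by more than a polynomial change of parameters. Let $B(n,d)$ and $A(n,d)$ be the maximum diameters of $d$-dimensional base abstractions and abstract polytopes on at most $n$ symbols. Clearly $A(n,d)\le B(n,d)$. Our main result (Theorem~\ref{thm:main}) is the converse inequality
\[
B(n,d)\ \le\ A\bigl(10^4(3d^3n)^{13},\ d(d+1)\bigr)\qquad (n\ge d\ge 2).
\]
So any quasi-polynomial lower bound for connected layer families holds for abstract polytopes, and any quasi-polynomial upper bound for abstract polytopes holds for connected layer families, up to a constant factor in the exponent (Corollary~\ref{cor:growth}). In particular, an upper bound for polytopes of smaller order than the optimal one for connected layer families cannot be proved from the axioms of abstract polytopes. Theorem~\ref{thm:serre} shows that Serre's conditions $(S_k)$ do not help either, even for $k$ as large as the dimension to the power $1-\varepsilon$.

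These are comparison theorems. They do not determine the common order of growth, and the objects we construct are not convex polytopes.

\vskip12pt
\noindent{\bf Outline of this paper:} Section~\ref{sec:previous} recalls the abstractions and the earlier work on them. Section~\ref{sec:words} introduces word systems and an operation for gluing them. Section~\ref{sec:bounds} contains the constructions and the proofs of the main results. Section~\ref{sec:final} lists open problems.

\section{Previous abstractions}\label{sec:previous}

Throughout, $S$ is a finite set of \emph{symbols}, which play the role of facets. A vertex of a simple $d$-polytope is modelled by the $d$-set of facets containing it. We write $[r]=\{1,\dots,r\}$.

\subsection{Base abstractions and connected layer families}

A $d$-dimensional \emph{base abstraction} is a graph on a family $\mathcal A\subseteq\binom Sd$ in which any two sets $A,A'$ are joined by a path of sets containing $A\cap A'$. A $d$-dimensional \emph{connected layer family} of diameter $t$ is a sequence $\V_0,\dots,\V_t$ of non-empty, pairwise disjoint subfamilies of $\binom Sd$ with the following property:
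\begin{itemize}
\item {\bf interval property:} for each $F\subseteq S$, the indices $j$ for which some member of $\V_j$ contains $F$ form an interval.
\end{itemize}
It is proved in~\cite{EHRR} that the maximum diameter of a $d$-dimensional connected layer family on $n$ symbols equals $B(n,d)$. The same paper shows that $B(n,d)\le n^{1+\log_2 d}$ and $B(n,n/4)=\Omega(n^2/\log n)$.

\subsection{Abstractions satisfying additional properties}

A base abstraction is \emph{ultraconnected}~\cite{Kalai} if two sets are adjacent exactly when they share $d-1$ symbols. Its sets are then the facets of a \emph{normal} simplicial complex, and its graph is the dual graph of that complex. It is an \emph{abstract polytope} if, moreover, every $(d-1)$-set lies in exactly zero or two of its sets. Thus abstract polytopes are the same as normal pseudomanifolds without boundary.

A \emph{subset partition graph}~\cite{Kim} is a connected graph whose vertices are the parts of a partition of some $\mathcal A\subseteq\binom Sd$. Call two $d$-sets \emph{neighbors} if they share $d-1$ symbols. The eight properties considered in~\cite{Kim} are:
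\begin{itemize}
\item {\bf dimension reduction:} for each $F\subseteq S$, the parts having a member that contains $F$ induce a connected or empty subgraph;
\item {\bf adjacency:} neighbors lie in equal or adjacent parts;
\item {\bf strong adjacency:} adjacency holds, and every edge arises from a pair of neighbors;
\item {\bf endpoint-count:} each $(d-1)$-set lies in at most two members of $\mathcal A$;
\item {\bf $d$-neighbors:} each member of $\mathcal A$ has exactly $d$ neighbors in $\mathcal A$;
\item {\bf $d$-regularity} and {\bf $d$-connectedness} of the graph;
\item {\bf one-subset:} each part has a single member.
\end{itemize}
An abstract polytope, partitioned into singletons, has all eight. Only $d$-connectedness is not immediate. It holds because the dual graph of a strongly connected $(d-1)$-dimensional pseudomanifold is $d$-connected~\cite[Theorem~11]{BN}.

Without dimension reduction, the diameter can be exponential even when strong adjacency and endpoint-count hold~\cite{Haehnle}. The earlier result closest to ours is due to Bogart and Kim~\cite{BK}. They modified the families of~\cite{EHRR} to obtain superlinear subset partition graphs with dimension reduction, strong adjacency and endpoint-count. Their graphs are not required to have the one-subset property, so a single part may hold many $d$-sets that are far from being neighbors. For normal complexes and their relation to connected layer families, see~\cite{Santos13} and~\cite{BM}.

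\section{Word systems}\label{sec:words}

It is convenient to work with words instead of sets. Let $\Sigma$ be a finite alphabet. The \emph{distance} between two words in $\Sigma^D$ is the number of positions in which they differ, and words at distance one are \emph{adjacent}. A \emph{partial word} assigns letters to some of the $D$ positions. The other positions are its \emph{blanks}.

\begin{definition}
A \emph{word system} of length $D$ is a non-empty set $\X\subseteq\Sigma^D$, regarded as a graph under adjacency. For a partial word $P$, let $\X_P$ be the set of words of $\X$ that extend $P$. We say that $P$ \emph{occurs} in $\X$ if $\X_P\neq\emptyset$. The system is
\begin{itemize}
\item {\bf normal} if $\X_P$ is connected for every $P$ that occurs in $\X$;
\item {\bf closed} if $|\X_P|=2$ for every $P$ with exactly one blank that occurs in $\X$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:sets}
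Identify a word $x$ with the $D$-set $\{(i,x_i):i\in[D]\}$. A closed normal word system then becomes a $D$-dimensional abstract polytope on at most $D|\Sigma|$ symbols, with the same graph.
\end{remark}

\begin{example}\label{ex:K}
For a prime $q$, let
\[
\K=\{w\in\F_q^D:\ w_1+\dots+w_D\in\{0,1\}\}.
\]
This system is closed, since a single blank can be filled in exactly two ways. It is also normal. Indeed, let $P$ have at least one blank. Every word in $\K_P$ with sum $1$ is adjacent to a word in $\K_P$ with sum $0$. From a word with sum $0$ we can, in two steps, add $1$ at one blank and subtract $1$ at another. These moves connect all words in $\K_P$ with sum $0$.

Note that every partial word with a blank occurs in $\K$. For $D=3$, the system is the classical triangular embedding of the complete tripartite graph $K_{q,q,q}$; see~\cite{RY}.
\end{example}

We will glue many copies of $\K$ along single words and delete those words. This is the usual operation of connected sum and handle addition; see~\cite{Walkup}. The difficulty is that the copies use a small common alphabet, so they share many partial words besides those at which they are glued. The next lemma says when the result is nevertheless normal.

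Consider a finite non-empty collection of closed normal word systems of the same length, called \emph{blocks}. A word is \emph{shared} if it lies in more than one block. Two blocks are \emph{linked over $P$} if they have a common word that extends $P$.

\begin{lemma}[Gluing]\label{lem:glue}
Assume the following.
\begin{enumerate}
\item[(G1)] A partial word with at most two blanks occurs in at most two blocks. If it occurs in two, then these blocks have exactly one common word, and that word extends it.
\item[(G2)] If $P$ has at least three blanks, then any two blocks in which $P$ occurs are joined by a chain of blocks in which consecutive ones are linked over $P$.
\end{enumerate}
Then the set $\Y$ of unshared words of the blocks is a closed normal word system, and it meets every block. Two adjacent words of $\Y$ either lie in one block, or lie in two blocks and are both adjacent to the common word of these blocks.
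\end{lemma}

\begin{proof}
First, two distinct shared words of a block $\B$ have distance at least three. Otherwise they extend a common partial word with at most two blanks. By (G1) they are then shared with the same second block, and so they are equal. In particular, a word of $\B$ adjacent to a shared word of $\B$ is unshared, and $\Y$ meets every block.

Let $P$ have one blank and occur in $\Y$. If $P$ occurs in only one block, then its two extensions in that block are unshared. If it occurs in two blocks, then each of them contains their common word $\sigma$ and exactly one other extension of $P$. These two other extensions are distinct and unshared. In both cases $|\Y_P|=2$. This proves that $\Y$ is closed, and it gives the description of adjacent words.

Now let $P$ have at least two blanks, and let $\B$ be a block in which $P$ occurs. We claim that $\B_P\cap\Y$ is non-empty and connected. Let $\sigma\in\B_P$ be shared. For each blank $i$ of $P$, let $\sigma^i\in\B_P\cap\Y$ be the word of $\B$ that differs from $\sigma$ only at $i$. For two blanks $i\ne j$, let $Q$ be obtained from $\sigma$ by erasing positions $i$ and $j$. The graph $\B_Q$ is connected and $2$-regular, so it is a cycle. It lies in $\B_P$, and $\sigma$ is its only shared word. Hence $\sigma^i$ and $\sigma^j$ are joined by a path in $\B_P\cap\Y$. Every path in the connected graph $\B_P$ between unshared words can therefore be rerouted around the shared words. The claim follows.

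Finally, suppose that $\B$ and $\B'$ have a common word $\sigma$ extending $P$, and fix a blank $i$. The words of $\B$ and of $\B'$ that differ from $\sigma$ only at $i$ are adjacent words of $\Y_P$. So $\B_P\cap\Y$ and $\B'_P\cap\Y$ lie in the same component of $\Y_P$. By (G1) when $P$ has two blanks, and by (G2) when it has more, $\Y_P$ is connected.
\end{proof}

\section{Upper and lower bounds}\label{sec:bounds}

\subsection{Upper bound}

We recall the easy direction, which is the layering argument of~\cite{EHRR,Kim}.

\begin{lemma}\label{lem:upper}
A $d$-dimensional subset partition graph on at most $n$ symbols that satisfies dimension reduction has diameter at most $B(n,d)$.
\end{lemma}

\begin{proof}
Fix one end of a diameter, and let $\V_j$ be the union of the parts at distance $j$ from it. The parts having a member that contains a given set $F$ induce a connected subgraph, so their distances form an interval. Hence the $\V_j$ form a connected layer family with the same diameter.
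\end{proof}

\subsection{From layer families to normal word systems}\label{sec:stacks}

Fix a $d$-dimensional connected layer family $\V_0,\dots,\V_t$ on $S$, where $|S|=n$, $d\ge2$ and $t\ge1$. Fix also an integer $k\ge2$. The main theorem uses only $k=2$. Put
\[
r=(k-1)d+2,\qquad D=rd-(k-1)d,\qquad \Sigma=[r]\times S .
\]
We think of $\Sigma$ as $r$ copies of $S$. For $0\le j<t$, a \emph{stack of stage $j$} is a set
\[
U=\bigcup_{p=1}^{r}\{p\}\times A_p\qquad\text{with } A_1,\dots,A_r\in\V_j\cup\V_{j+1}.
\]
It has $rd$ elements. We call $U$ an \emph{$l$-stack} if all the $A_p$ lie in $\V_l$. For $0<l<t$, an $l$-stack has both stage $l-1$ and stage $l$. The interval property, applied in each copy separately, gives the following fact.
\begin{quote}
$(*)$ \ If $G\subseteq\Sigma$ lies in a stack of stage $j$ and in a stack of stage $j'>j$, then $G$ lies in an $l$-stack for every $l$ with $j<l\le j'$.
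\end{quote}

Let $G$ be a subset of a stack. Copy $p$ is \emph{full} in $G$ if $G$ has $d$ elements in that copy. These elements then form a member of a unique layer, which we call the layer of the copy.

\begin{lemma}\label{lem:level}
There is a function $h$ on the $D$-element subsets of stacks that takes the values $0$ and $t$, and satisfies $|h(G)-h(G')|\le1$ whenever $|G\cap G'|=D-1$.
\end{lemma}

\begin{proof}
A subset of a stack with at least $D-1$ elements omits at most $(k-1)d+1=r-1$ elements of the stack. So it has a full copy. Let $h(G)$ be the least index of the layer of a full copy of $G$. All full copies of $G$ belong to two consecutive layers. If $|G\cap G'|=D-1$, then $G\cap G'$ has a full copy, say of layer $l$, and both $h(G)$ and $h(G')$ lie in $\{l-1,l\}$. Subsets of a $0$-stack have $h=0$, and subsets of a $t$-stack have $h=t$.
\end{proof}

\begin{theorem}\label{thm:words}
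For $n\ge d\ge2$, there is a normal word system of length $d(d+1)$, over an alphabet of size $(d+2)n$, whose diameter is at least $B(n,d)$.
\end{theorem}

\begin{proof}
Take a family as above with $t=B(n,d)$. (If $B(n,d)=0$, a single word suffices.) Let $k=2$, so that $r=d+2$ and $D=(r-1)d=d(d+1)$. Let $\X\subseteq\Sigma^D$ consist of the words whose letters are distinct and lie in a common stack.

Let $P$ occur in $\X$, and let $G$ be the set of its letters. For a stack $U\supseteq G$, let $\X_P(U)$ be the set of words in $\X_P$ with all letters in $U$. These sets cover $\X_P$. We prove that $\X_P$ is connected in three steps.

\emph{Each $\X_P(U)$ is connected.} Let $x,y\in\X_P(U)$ with $x_i\ne y_i$. If the letter $y_i$ appears in $x$ at some position $i'$, then $x_{i'}\ne y_{i'}$, so $i'$ is a blank of $P$. In that case, first replace $x_{i'}$ by a letter of $U$ that $x$ does not use; one exists because $|U|>D$. Now replace $x_i$ by $y_i$. This brings $x$ closer to $y$, and we repeat.

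\emph{If stacks $U,U'\supseteq G$ differ in only one copy, then $\X_P(U)$ and $\X_P(U')$ meet.} Indeed, $|U\cap U'|\ge(r-1)d=D$, so the blanks of $P$ can be filled with distinct unused letters of $U\cap U'$.

\emph{Any two stacks containing $G$ are joined by such changes.} For stacks of the same stage, change one copy at a time. For stacks of different stages, pass through the $l$-stacks provided by $(*)$.

Thus $\X$ is normal. The letter sets of adjacent words share $D-1$ elements, so Lemma~\ref{lem:level} shows that the diameter of $\X$ is at least $t$.
\end{proof}

\subsection{From normal word systems to abstract polytopes}

In the system just constructed, a blank can be filled in many ways. The heart of the paper is that every normal word system can be made closed, without changing its length and without creating shortcuts.

\begin{theorem}\label{thm:close}
Let $\X\subseteq\Sigma^D$ be a normal word system, where $D\ge3$ and $N=|\Sigma|\ge2$. There are a prime $q\le10(DN)^3$ and a closed normal word system $\Y$ of length $D$ over the alphabet $\Sigma\times\F_q^4$ such that deleting the four $\F_q$-coordinates of every letter maps $\Y$ onto $\X$. The graph of $\Y$ is bipartite, and its diameter is at least that of $\X$.
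\end{theorem}

The four new coordinates carry codewords of a Reed--Solomon code. A partial word with at most two blanks determines these codewords, and they keep the blocks apart. A partial word with three or more blanks says nothing about one further checksum, and this lets all blocks that contain it be joined. There is no case in between. The classes of codewords with a given checksum play the role of the disjoint covering designs in~\cite{EHRR}. Colorings that separate nearby simplices were used for a different diameter problem in~\cite{CN}.

\begin{proof}
\emph{Step 1: colors.} An \emph{arc} is an ordered pair $e=(x,x')$ of equal or adjacent words of $\X$, called its \emph{ends}. It is a \emph{loop} if $x=x'$. At most $(DN)^2$ words lie within distance two of a given word, and a word is an end of at most $2DN$ arcs. Choose a prime $q$ with $5(DN)^3<q\le10(DN)^3$. Greedy coloring, with at most $(DN)^2$ and $4(DN)^3$ colors respectively, gives maps $\gamma$ from $\X$ to $\F_q$ and $\eta$ from the arcs to $\F_q$ such that:
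\begin{enumerate}
\item[(C1)] the images of $\gamma$ and $\eta$ are disjoint;
\item[(C2)] if $\gamma(x)=\gamma(y)$ and $x,y$ are within distance two, then $x=y$;
\item[(C3)] if $\eta(e)=\eta(f)$ and an end of $e$ is within distance two of an end of $f$, then $e=f$.
\end{enumerate}

\emph{Step 2: the code.} Let
\[
\C=\Bigl\{w\in\F_q^D:\ \sum_{i=1}^D w_i=\sum_{i=1}^D i\,w_i=0\Bigr\},\qquad \chi(w)=\sum_{i=1}^D i^2w_i .
\]
Note that $\C\subseteq\K$, where $\K$ is the system of Example~\ref{ex:K}. Since $q>D$, the relevant Vandermonde matrices are invertible, and we obtain:
\begin{enumerate}
\item[(R1)] a partial word over $\F_q$ with at most two blanks has at most one extension in $\C$;
\item[(R2)] a partial word with at least three blanks has an extension in $\C$ with any prescribed value of $\chi$;
\item[(R3)] a partial word with at least three blanks has an extension in $\C$ with any prescribed letter at a given blank.
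\end{enumerate}

\emph{Step 3: the blocks.} Write a word over $\Sigma\times\F_q^4$ as $(x;a,b,c,z)$, with \emph{base} $x\in\Sigma^D$ and \emph{labels} $a,b,c,z\in\F_q^D$. Let $e=(x,x')$ be an arc and $z\in\F_q^D$. If $e$ is a loop, put $e(z)=x$. Otherwise let $i$ be the position where $x$ and $x'$ differ, and put
\[
e(z)=\begin{cases}x&\text{if } z_i=0,\\ x'&\text{if } z_i\neq0.\end{cases}
\]
For every position $j$, the $j$th letter of $e(z)$ depends only on $e$ and $z_j$.

There are blocks of four types, numbered $0$ to $3$. In each block, three labels are \emph{fixed} elements of $\C$, and the fourth, \emph{free}, label ranges over $\K$. We take one block for every choice of an arc $e$, or a word $x\in\X$, and of fixed labels satisfying the conditions in the table.
\[
\begin{array}{l|c|c|l}
\text{block}&\text{base}&\text{free label}&\text{conditions on the fixed labels}\\ \hline
\B_0(e;a,b,c)&e(z)&z&\chi(a)=\chi(b)=\chi(c)=\eta(e)\\
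\B_1(e;b,c,z)&e(z)&a&\chi(b)=\chi(c)=\eta(e)\\
\B_2(e;a,c,z)&e(z)&b&\chi(a)=\gamma(e(z)),\ \ \chi(c)=\eta(e)\\
\B_3(x;a,b,z)&x&c&\chi(a)=\chi(b)=\gamma(x)
\end{array}
\]
Each block is obtained from $\K$ by renaming the letters at each position injectively, so it is closed and normal. The base is constant on blocks of types $1$, $2$ and $3$.

\emph{Step 4: condition (G1).} Let $P$ have at most two blanks and occur in blocks $\B$ and $\B'$. Choose an extension of $P$ in each. Their bases are within distance two, and for types $0,1,2$ the base is an end of the arc of the block. By (R1), a label that is fixed in both blocks has the same value in both. We distinguish three cases.
\begin{itemize}
\item \emph{The types are equal.} All fixed labels agree. For types $0,1,2$, the label $c$ and (C3) show that the arcs agree. For type $3$, the label $a$ and (C2) show that the bases agree. So $\B=\B'$.

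\item \emph{The types are $\{0,2\}$, $\{0,3\}$ or $\{1,3\}$.} In the first two cases, $\chi(a)$ would be a value of both $\eta$ and $\gamma$. In the third, $\chi(b)$ would be. This contradicts (C1).

\item \emph{The type of $\B'$ is one more than that of $\B$.} Every label is fixed in at least one of the two blocks. Let $a,b,c,z\in\C$ be these values, let $y$ be the constant base of $\B'$, and put $\sigma=(y;a,b,c,z)$. Then $\sigma$ extends $P$, and no other word can lie in both blocks. Since $\C\subseteq\K$, we have $\sigma\in\B'$. To get $\sigma\in\B$ we need $y=e(z)$, where $e$ is the arc of $\B$. For types $\{0,1\}$ and $\{1,2\}$, the label $c$ and (C3) show that $\B'$ has the same arc $e$, so $y=e(z)$. For types $\{2,3\}$, we have $\gamma(e(z))=\chi(a)=\gamma(y)$, and (C2) gives $y=e(z)$.
\end{itemize}
So distinct blocks in which $P$ occurs have consecutive types. There are thus at most two of them, and (G1) holds. We have also shown that all four labels of a shared word lie in $\C$.

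\emph{Step 5: condition (G2).} Let $P$ have at least three blanks and occur in some block. Let $Q$ be the partial word over $\Sigma$ formed by its base letters. Call a value of a label \emph{admissible} if it lies in $\C$ and agrees with $P$ in that label. By (R2), each label has admissible values with any prescribed $\chi$.

The partial word $P$ occurs in a block of type $1$, $2$ or $3$ exactly when the fixed labels are admissible and the base lies in $\X_Q$. It occurs in $\B_0(e;a,b,c)$ exactly when $a,b,c$ are admissible and $e(z)\in\X_Q$ for an admissible $z$. This last condition does not depend on the choice of admissible $z$, because the $j$th letter of $e(z)$ depends only on $z_j$.

Let $e$ be an arc and $z$ an admissible label with $x=e(z)\in\X_Q$. Choose admissible labels $a,b,c$ with $\chi$-value $\eta(e)$, and admissible labels $a',b'$ with $\chi$-value $\gamma(x)$. Consecutive blocks in the chain
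\begin{equation}\label{eq:chain}
\B_0(e;a,b,c),\quad \B_1(e;b,c,z),\quad \B_2(e;a',c,z),\quad \B_3(x;a',b',z)
\end{equation}
are linked over $P$. Their common words are $(x;a,b,c,z)$, $(x;a',b,c,z)$ and $(x;a',b',c,z)$. Say that two blocks are \emph{joined} if they are connected by a chain as in (G2). We use~\eqref{eq:chain} three times.
\begin{enumerate}
\item Every block of type $0$, $1$ or $2$ in which $P$ occurs belongs to a chain~\eqref{eq:chain}, since the remaining labels can be chosen by (R2). So it is joined to a block of type $3$ with base in $\X_Q$.

\item Fix $x\in\X_Q$, let $e$ be the loop at $x$, and fix admissible $a,b,c$ with $\chi$-value $\eta(e)$. Every block of type $3$ with base $x$ in which $P$ occurs ends a chain~\eqref{eq:chain} that starts at the same block $\B_0(e;a,b,c)$. So all these blocks are joined to one another.

\item Let $x,x'\in\X_Q$ be adjacent. They differ at a blank $i$ of $P$. Put $e=(x,x')$. By (R3) there are admissible $z,z'$ with $z_i=0$ and $z'_i=1$, so that $e(z)=x$ and $e(z')=x'$. Hence one block $\B_0(e;a,b,c)$ is joined to blocks of type $3$ with both bases $x$ and $x'$.
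\end{enumerate}
Since $\X$ is normal, $\X_Q$ is connected. This proves (G2).

\emph{Step 6: conclusion.} By Lemma~\ref{lem:glue}, the unshared words form a closed normal word system $\Y$ that meets every block. All bases lie in $\X$, and by (R2) each $x\in\X$ is the base of a block of type $3$. So passing to the base maps $\Y$ onto $\X$. This map sends adjacent words to equal or adjacent words. Hence the diameter of $\Y$ is at least that of $\X$.

To see that $\Y$ is bipartite, take a word of $\Y$ in a block of type $m$ whose free label has sum $\epsilon\in\{0,1\}$, and give it the parity of $m+\epsilon$. Adjacent words in one block have different $\epsilon$. Adjacent words in different blocks have consecutive types. They both have $\epsilon=1$, because they are adjacent to a shared word, whose labels have sum $0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
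For all $n\ge d\ge2$, there is an abstract polytope of dimension $d(d+1)$, on at most $10^4(3d^3n)^{13}$ symbols, whose diameter is at least $B(n,d)$. Its graph can be taken to be bipartite.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:close} to the system from Theorem~\ref{thm:words}, and then use Remark~\ref{rem:sets}. Here $DN=d(d+1)(d+2)n\le3d^3n$, and the number of symbols is at most $DNq^4\le10^4(DN)^{13}$.
\end{proof}

Let $A(n)$ and $B(n)$ be the maxima of $A(n,d)$ and $B(n,d)$ over all $d$. For a collection $\mathcal P$ of properties from Section~\ref{sec:previous}, let $J_{\mathcal P}(n)$ be the maximum diameter of a subset partition graph on at most $n$ symbols with those properties.

\begin{corollary}\label{cor:all}
There is an absolute constant $\kappa$ such that, whenever $\mathcal P$ contains dimension reduction,
\[
A(n)\ \le\ J_{\mathcal P}(n)\ \le\ B(n)\ \le\ A(\kappa n^{52}).
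\]
\end{corollary}

\begin{proof}
Abstract polytopes have all eight properties, which gives the first inequality. The second is Lemma~\ref{lem:upper}. For $d\ge2$, the third follows from Theorem~\ref{thm:main} with $\kappa=10^4\cdot3^{13}$, since $d\le n$. For $d=1$ we have $B(n,1)\le n-1$, and a polygon with $2n+1$ edges has larger diameter.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $\varphi$ be a positive non-decreasing function with $\varphi(2x)=O(\varphi(x))$, for example $\varphi(x)=x^\alpha$. If one of the functions $\log A(n)$, $\log J_{\mathcal P}(n)$, $\log B(n)$ in Corollary~\ref{cor:all} is $O(\varphi(\log n))$, then all of them are. The same holds with $o$ or $\Omega$ in place of $O$.
\end{corollary}

\begin{proof}
The functions are non-decreasing, and replacing $n$ by $\kappa n^{52}$ changes $\varphi(\log n)$ by a bounded factor.
\end{proof}

\subsection{Highly connected links}

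The boundary of a simplicial polytope is a pseudomanifold, and its links are also highly connected. We show that a large amount of the second property is harmless as well. Say that a pure simplicial complex satisfies $(S_k)$ if the link $L$ of each face, including the empty face, is $\min\{k-2,\dim L-1\}$-connected. This is the homotopy form of Serre's condition, and it implies the homological form over every field. The condition $(S_2)$ is normality. Hence the dual graph of an $(S_k)$ complex with $k\ge2$ is a base abstraction.

\begin{theorem}\label{thm:serre}
For all $n\ge d\ge2$ and $k\ge2$, there is a pure complex satisfying $(S_k)$, with at most $kdn$ vertices and facets of size $D\le kd^2$, whose dual graph has diameter at least $B(n,d)$.
\end{theorem}

\begin{proof}
We may assume that $t=B(n,d)\ge1$, and we use the notation of Section~\ref{sec:stacks}. Let $\Lambda$ be the complex of all subsets of stacks, and let $\Gamma$ consist of its faces with at most $D$ elements. Then $\Gamma$ is pure, it has at most $rn\le kdn$ vertices, and $D\le rd\le kd^2$. The diameter bound follows from Lemma~\ref{lem:level}.

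Let $G\in\Gamma$ with $|G|<D$. It omits more than $(k-1)d$ elements of each stack containing it, so at least $k$ copies are not full in $G$. By $(*)$, the stages of the stacks containing $G$ form an interval $j_0,\dots,j_1$. Let $L_j$ be the link of $G$ in the complex generated by the stacks of stage $j$. This link is a join of $r$ complexes, one for each copy, and the factor of each non-full copy is non-empty. A join of at least $k$ non-empty complexes is $(k-2)$-connected, so $L_j$ is $(k-2)$-connected.

For $j_0\le j<j_1$, the fact $(*)$ shows that $(L_{j_0}\cup\dots\cup L_j)\cap L_{j+1}$ is the link of $G$ in the complex generated by the $(j+1)$-stacks. It is $(k-2)$-connected for the same reason. A union of two $(k-2)$-connected complexes with $(k-3)$-connected intersection is $(k-2)$-connected; see~\cite{Bjorner}. By induction, the link of $G$ in $\Lambda$ is $(k-2)$-connected. The link $L$ of $G$ in $\Gamma$ is a skeleton of it, so $L$ is $\min\{k-2,\dim L-1\}$-connected.
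\end{proof}

Taking $k=d^m$ for a fixed $m$ gives $k\ge D^{m/(m+2)}$ with polynomially many vertices. So for each fixed $\varepsilon>0$, the complexes with facets of size $D$ that satisfy $(S_k)$ for some $k\ge D^{1-\varepsilon}$ are also polynomially equivalent to base abstractions.

\section{Final remarks and open problems}\label{sec:final}

Kim~\cite{Kim} proposed a route from abstract examples to polytopes. One starts from an abstraction of large diameter, acquires the missing combinatorial properties, and then realizes the result. He identified the loss of diameter as the danger in the second step. Theorem~\ref{thm:main} completes that step for every connected layer family and for all eight properties at once. It loses no diameter, and pays with a polynomial increase in the number of symbols.

The realization step is not addressed by our method. The abstract polytopes of Theorem~\ref{thm:main} are far from being spheres. A face with three blanks has a link assembled from copies of the surface in Example~\ref{ex:K}, which has Euler characteristic $3q-q^2$. The complexes of Theorem~\ref{thm:serre}, on the other hand, are not pseudomanifolds, and we do not claim that they are Cohen--Macaulay. The natural next comparison combines the two conditions.

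\begin{problem}
Decide whether, for every $n$, there is a simplicial sphere with $n^{O(1)}$ vertices whose dual graph has diameter at least $B(n)$. Decide the same for Cohen--Macaulay complexes.
\end{problem}

We have made no attempt to lower the exponents in Theorem~\ref{thm:main}. As they stand, the theorem compares superpolynomial growth rates. It does not carry over the nearly quadratic lower bound of~\cite{EHRR}, and it says little in fixed dimension.

\begin{question}
Is there an absolute constant $c$ such that $B(n,d)\le c\,A(cn,cd)$ for all $n$ and $d$?
\end{question}

Finally, do convex polytopes have the same order of growth as abstract polytopes? By Corollary~\ref{cor:growth}, a negative answer would need an upper bound that uses something beyond all eight combinatorial properties.

\end{document}
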